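\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[3]

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\rP}{\mathbb{P}}
\newcommand{\rE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator\var{var}
\DeclareMathOperator\cov{cov}

\begin{document}
\title[The variance of self-intersections]{The variance of the self-intersections of an arbitrary random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the variance of the number of self-intersections of every random walk on $\Z^d$ at every time. No moment, symmetry, aperiodicity or regularity condition is imposed. As consequences we obtain exact asymptotics for walks attracted to strictly stable laws, and necessary and sufficient conditions for linear variance and for the law of large numbers in $L^2$.
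\end{abstract}
\maketitle

\section{Introduction}
Let $X,X_1,X_2,\dots$ be iid random variables in $\Z^d$, $d\ge1$, and put $S_0=0$ and $S_n=X_1+\dots+X_n$. We study the variance of
\begin{equation}\label{vn}
V_n=\sum_{i,j=0}^n\mathbf 1_{S_i=S_j}.
\end{equation}
This variable is the energy of the weakly self-avoiding walk (see Lawler~\cite{Law91}), and it governs the conditional variance of the random walk in random scenery of Kesten and Spitzer~\cite{KS79}.

Following work of Bolthausen~\cite{Bolt89} and \v Cern\'y~\cite{Cerny07}, Deligiannidis and Utev~\cite{DU11} proved that $\var(V_n)$ is asymptotic to an explicit multiple of $n^2$ for two classes of strongly aperiodic walks. These are the centred planar walks with finite variance, and the walks on $\Z$ in the normal domain of attraction of the symmetric Cauchy law. For symmetric walks with finite variance in $d\geq3$, Chen~\cite{Chen08} obtained a central limit theorem; see also Asselah~\cite{Ass10}. Rosen~\cite{Ros90} found limit laws for planar walks attracted to stable laws, and Le Gall and Rosen~\cite{LGR91} treated the related problem of the range.

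The most general results we know of are those of Deligiannidis and Utev~\cite{DU16}, which also cover multiple intersections. For a genuinely $d$-dimensional walk they show that $\var(V_n)$ is at most of the order attained by simple random walk, namely $n^3$, $n^2$, $n\log n$ and $n$ for $d=1,2,3$ and $d\ge4$. For $d\le3$ they show that only centred walks with finite variance attain this order. They also give upper bounds in terms of concentration functions. These results do not say what the order of the variance is for a general walk.

Here we answer that question for $V_n$. We show that $\var(V_n)$ is comparable to an explicit sum of nonnegative terms, which is roughly
\[
n\sum_xG_n(x)^2G_n(-x),\qquad\text{where }G_n(x)=\sum_{k=0}^n\rP(S_k=x).
\]
The constants depend neither on the walk nor on the dimension.

The upper bound comes from an elementary identity $\var(V_n)=4(A_n-B_n)$ with $A_n,B_n\ge0$. It removes the cancellation that is handled in \cite{DU11} by complex Tauberian methods. Most of the work lies in the lower bound. The terms $A_n$ and $B_n$ are often of the same order, and on a finite group they can cancel to leading order. We show that on $\Z^d$ they never do.

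Section~2 states the results. The main theorem is proved in Section~3, the exact asymptotics in Section~4, and the corollaries in Section~5.

\section{Main results}
Write $p_k(x)=\rP(S_k=x)$, $p_k=p_k(0)$ and $\rho=\rP(X\neq0)$. Throughout, $N=n+1$. Define
\begin{gather*}
\tau(a,b,c)=\sum_{x}p_a(x)p_b(-x)p_c(x),\\
t_k=p_k+3\sum_{\substack{m+q=k\\ m,q\ge1}}p_mp_q+2\sum_{\substack{a+b+c=k\\a,b,c\ge1}}\tau(a,b,c),\qquad T_n=\sum_{k=1}^nt_k,
\end{gather*}
and
\begin{gather*}
A_n=\sum_{k=1}^n(N-k)t_k,\qquad H_n=\sum_{m=1}^n\min\{m,N-m\}\,p_m,\\
B_n=\sum_{m,q=1}^n\min\{mq,(N-m)(N-q)\}\,p_mp_q .
\end{gather*}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $d\geq1$, every law of $X$ on $\Z^d$ and every $n\ge1$,
\begin{equation}\label{twosided}
C^{-1}\min\{1,n\rho\}\,A_n\le\var(V_n)\le C\min\{1,n\rho\}\,A_n .
\end{equation}
Moreover
\begin{equation}\label{identity}
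\var(V_n)=4(A_n-B_n),\qquad H_n^2\le B_n\le CH_n^{1/3}A_n^{5/6}.
\end{equation}
\end{theorem}

Thus $C^{-1}A_n\le\var(V_n)\le4A_n$ as soon as $n\ge1/\rho$. To read this in terms of the Green function, let $\Gamma_n=\sum_xG_n(x)^2G_n(-x)$. The terms $p_mp_q$ and $p_k$ are the values of $\tau$ when one or two of its arguments vanish. Hence $T_n\le2\Gamma_n$ and $\Gamma_n\le1+3T_{3n}$, and so
\begin{equation}\label{green}
\tfrac16\,n\,(\Gamma_{\lfloor n/6\rfloor}-1)\le A_n\le2n\Gamma_n .
\end{equation}

In the rest of this section we assume that $\rho>0$ and that $p_k>0$ for some $k\geq1$, since otherwise $V_n$ is deterministic. Theorems~\ref{slow} and \ref{stable} give exact asymptotics.

\begin{theorem}\label{slow}
(i) $\var(V_n)\sim4A_n$ if and only if $H_n^2=o(A_n)$.

(ii) If $T_n$ is slowly varying, then $\var(V_n)\sim4nT_n$.

(iii) With $G^*(x)=\sum_{k\ge1}p_k(x)$, we always have
\[
\lim_{n\to\infty}\frac{\var(V_n)}{n}=4\Big(G^*(0)+3G^*(0)^2+2\sum_xG^*(x)^2G^*(-x)\Big)\in(0,\infty].
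\]
In particular $\var(V_n)=O(n)$ if and only if $\sum_xG^*(x)^2G^*(-x)<\infty$.
\end{theorem}

For symmetric walks with finite variance in $d\ge4$, the constant in (iii) is the one that appears in Chen's central limit theorem \cite[Theorem~5.1]{Chen08}.

Next let $U$ be a strictly $\alpha$-stable L\'evy process in $\mathbb R^d$, $0<\alpha\le2$, which is not supported by a hyperplane. Let $\varphi_t$ be the density of $U_t$ and put $\beta=d/\alpha$. Define
\begin{align*}
\tau_\infty(u,v,w)&=\int\varphi_u(x)\varphi_v(-x)\varphi_w(x)\rd x,\\
\kappa_1&=\iint_{u,w>0,\ u+w<1}\tau_\infty(u,1-u-w,w)\rd u\rd w,\\
\kappa_2&=\varphi_1(0)^2\int_0^1\!\!\int_0^1\frac{\min\{uv,(1-u)(1-v)\}}{(uv)^\beta}\rd u\rd v .
\end{align*}

\begin{theorem}\label{stable}
Suppose that the support of $X$ generates $\Z^d$, and that $S_n/\lambda_n$ converges in law to $U_1$ for some positive sequence $\lambda_n$.

(i) If $\beta<3/2$, then
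\[
\frac{\lambda_n^{2d}}{n^4}\var(V_n)\to4\Big(\frac{\kappa_1}{(3-2\beta)(2-\beta)}-\kappa_2\Big).
\]
The limit is finite, and it is positive if $\varphi_1(0)>0$.

(ii) If $\beta=3/2$, $\varphi_1(0)>0$ and $\sum_kk^2\lambda_k^{-2d}=\infty$, then
\[
\var(V_n)\sim8\kappa_1n\sum_{k=1}^nk^2\lambda_k^{-2d}.
\]

(iii) If $\sum_kk^2\lambda_k^{-2d}<\infty$, in particular if $\beta>3/2$, then the limit in Theorem~\ref{slow}(iii) is finite.
\end{theorem}

\begin{remark}
For $\beta=1$ we have $\kappa_2=\varphi_1(0)^2(\pi^2/6-1)$. If also $U$ is symmetric with exponent $\psi$, then homogeneity and Fourier inversion give
\[
\kappa_1=(2\pi)^{-2d}\iint\frac{\rd y\rd z}{(1+\psi(y))(1+\psi(z))(1+\psi(y+z))}.
\]
The main theorem of \cite{DU11} consists of the cases $\psi(y)=\gamma|y|$, $\lambda_n=n$ in $d=1$, and $\psi(y)=\frac12\langle\Sigma y,y\rangle$, $\lambda_n=\sqrt n$ in $d=2$. In the first, for instance, $\kappa_1=1/(4\gamma^2)$ and $\varphi_1(0)=1/(\pi\gamma)$. The transition at $\beta=3/2$ is the one found for the range in \cite{LGR91}.
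\end{remark}

For symmetric walks the order of the variance can be read off from the return probabilities. Let $Q_k=\max_xp_k(x)$.

\begin{corollary}\label{sym}
For every walk, $\var(V_n)\le192\,n\sum_{k=0}^n(k+1)^2Q_k^2$. If $X$ is symmetric, then as $n\to\infty$, with constants depending on the law of $X$,
\[
\var(V_n)\asymp n\sum_{k=1}^nk^2\,\rP(S_{2k}=0)^2 .
\]
\end{corollary}

Our last result characterizes the law of large numbers for $V_n$, which is the usual input to Gaussian limit theorems in random scenery.

\begin{corollary}\label{lln}
$V_n/\rE V_n\to1$ in $L^2$ if and only if $G_n(0)$ is slowly varying.
\end{corollary}

\begin{remark}
The lower bound in \eqref{twosided} is not a formal consequence of \eqref{identity}. For uniform steps on $\Z/2\Z$ the identity still holds and $A_n\asymp n^4$, but $\var(V_n)\asymp n^2$. We have not tried to optimize $C$, and the value given by the proof is very large.
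\end{remark}

\section{Proof of Theorem~\ref{main}}
In this section $C$ denotes an absolute constant that may change from line to line. We call a pair $(i,j)$ with $i<j$ an \emph{interval}. Its length is $j-i$, its steps are $X_{i+1},\dots,X_j$, and it is \emph{closed} if $S_i=S_j$. Let $J[u,v]$ be the number of closed intervals with $u\le i<j\le v$, and let $J_n=J[0,n]$. Then $V_n=N+2J_n$. We write
\[
\sigma_n^2=\var(J_n),\qquad s_n^2=A_n,\qquad h(m)=\min\{m,N-m\}.
\]

We first prove the identity in \eqref{identity}. Expand $\rE J_n^2$ as a sum over ordered pairs of intervals. There are four kinds of pairs.

\emph{Equal intervals} contribute $\sum_m(N-m)p_m$.

\emph{Crossing intervals}, $i<i'<j<j'$ with successive gaps $a,b,c$, are both closed with probability $\tau(a,b,c)$. Counting both orders, there are $2(N-a-b-c)_+$ such pairs.

\emph{Nested intervals} of lengths $q$ and $m+q$, with $m\geq1$, are both closed with probability $p_mp_q$. There are $2(m+1)(N-m-q)_+$ such pairs. After symmetrizing in $m$ and $q$, this coefficient becomes $(m+q+2)(N-m-q)_+$.

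\emph{Intervals without a common step}, the earlier of length $m$ and the later of length $q$, are both closed with probability $p_mp_q$. Counting both orders, there are $(N-m-q+1)(N-m-q)_+$ such pairs.

The last two coefficients add up to $(N+3)(N-m-q)_+$. Therefore
\[
\rE J_n^2=A_n+\sum_{m,q=1}^nN(N-m-q)_+\,p_mp_q .
\]
Now $\rE J_n=\sum_m(N-m)p_m$, and $(N-m)(N-q)=N(N-m-q)+mq$ gives
\[
(N-m)(N-q)-N(N-m-q)_+=\min\{mq,(N-m)(N-q)\}.
\]
Hence $\sigma_n^2=A_n-B_n$, as claimed.

We record some consequences. The minimum above is at least $h(m)h(q)$, so
\begin{equation}\label{basic}
\sigma_n\le s_n,\qquad H_n^2\le B_n\le s_n^2 .
\end{equation}
Since $A_n/n=\sum_kt_k(1-(k-1)/n)_+$ is non-decreasing in $n$,
\begin{equation}\label{convex}
s_k\le(k/n)^{1/2}s_n\qquad(k\le n).
\end{equation}
It follows that short intervals contribute little to $H_n$:
\begin{equation}\label{short}
\sum_{m\le x}mp_m\le H_{2\lfloor x\rfloor}\le(2x/n)^{1/2}s_n\qquad(0\le x\le n/2).
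\end{equation}

For $0\le u<v\le n$, let $I(u,v)$ be the number of closed intervals with $0\le i\le u$ and $v\le j\le n$. With the convention $J[u+1,u]=0$,
\begin{equation}\label{inclexcl}
I(u,v)=J[0,n]-J[0,v-1]-J[u+1,n]+J[u+1,v-1].
\end{equation}
At most $h(m)$ intervals of length $m$ satisfy $i\le u$ and $j\geq v$, and exactly $h(m)$ do when $u=\lfloor n/2\rfloor$ and $v=u+1$. By \eqref{inclexcl}, the standard deviation of $I(u,v)$ is at most $4s_n$. Thus
\begin{equation}\label{Ibounds}
\rE I(u,v)\le H_n,\qquad\|I(u,v)\|_2\le5s_n .
\end{equation}

It remains to compare $A_n$ and $B_n$. We show first that $B_n$ is negligible unless $H_n$ is comparable to $s_n$. We then show that in the latter case $\sigma_n$ is also comparable to $s_n$.

\subsection{A lower tail lemma and the size of $B_n$}
The upper tail of $J_n$ may be dominated by rare events, but the lower tail is not. The proof uses a halving recursion of the kind familiar from work on the range by Jain and Pruitt~\cite{JP71} and Le Gall~\cite{LG86}.

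\begin{lemma}\label{tail}
$\|(\rE J_n-J_n)_+\|_3\le50s_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $Y_n=(\rE J_n-J_n)_+$ and $y_n=\|Y_n\|_3$. We have $y_1\le p_1\le s_1$, and we proceed by induction. For $n\ge2$ put $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. The variable $J_n-J[0,n_1]-J[n_1,n]$ is nonnegative, with mean at most $H_n\le s_n$. Hence
\[
Y_n\le Y'+Y''+s_n,
\]
where $Y'$ and $Y''$ are independent and distributed as $Y_{n_1}$ and $Y_{n_2}$. Both have $L^2$ norm at most $s_n$, so
\[
\rE(Y'+Y'')^3\le y_{n_1}^3+y_{n_2}^3+6s_n^3 .
\]
Since $n_1,n_2\le2n/3$, \eqref{convex} gives $s_{n_1}^3+s_{n_2}^3\le(2/3)^{1/2}s_n^3$. Therefore
\[
y_n\le50\,(2/3)^{1/6}s_n+6^{1/3}s_n+s_n\le50s_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{Bbound}
$B_n\le CH_n^{1/3}s_n^{5/3}$.
\end{proposition}

\begin{proof}
If $m,q\le3N/4$, then $mq\le16h(m)h(q)$. If $m,q\ge N/4$, then $(N-m)(N-q)\le16h(m)h(q)$. In the remaining cases one index is below $N/4$ and the other is above $3N/4$. Hence
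\begin{equation}\label{BR}
B_n\le16H_n^2+2NR,\qquad R=\sum_{q<N/4}\ \sum_{3N/4<m\le n}\min\{q,N-m\}\,p_qp_m .
\end{equation}
We bound $R$ by means of a covariance in which only nested pairs occur. Put
\[
u=\lfloor n/4\rfloor,\quad v=n-u,\quad k=v-u-1,\quad I=I(u,v),\quad J=J[u+1,v].
\]
Note that $v\le3N/4$. The number of intervals of length $m$ with $0\le i\le u$ and $v\le j\le n$ is $\omega(m)=(\min\{N-m,m-k\})_+$. Each of them strictly contains every interval counted by $J$. Therefore
\begin{align*}
\cov(I,J)&=\sum_{q=1}^k(k+1-q)p_q\sum_{m>k}\omega(m)(p_{m-q}-p_m)\\
&=\sum_{q=1}^k(k+1-q)p_q\sum_{m=1}^n\big(\omega(m+q)-\omega(m)\big)p_m .
\end{align*}
For $v\le m\le n$ we have $\omega(m+q)-\omega(m)=-\min\{q,N-m\}$. For $m<v$ this difference is at most $q$, and it vanishes unless $m\ge k+1-q$. So the terms with $m<v$ contribute at most
\[
\sum_{q,m<v}qm\,p_qp_m\le16H_n^2 .
\]
If $q<N/4$, then $q\le n/4$ and $k+1-q\ge n/4\ge N/8$. It follows that
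\begin{equation}\label{Rcov}
NR/8\le16H_n^2-\cov(I,J).
\end{equation}
Since $I\ge0$, H\"older's inequality, Lemma~\ref{tail} and \eqref{Ibounds} give
\begin{align*}
-\cov(I,J)&\le\rE\big[I\,(\rE J-J)_+\big]\le50s_n\|I\|_{3/2}\\
&\le50s_n\|I\|_1^{1/3}\|I\|_2^{2/3}\le CH_n^{1/3}s_n^{5/3}.
\end{align*}
Combine this with \eqref{BR}, \eqref{Rcov} and $H_n\le s_n$.
\end{proof}

This completes the proof of \eqref{identity}.

\subsection{A separation lemma}
We now use the structure of $\Z^d$. Taking the inner product with a vector whose coordinates are rationally independent embeds $\Z^d$ in $\mathbb R$ as a group. This changes neither $\rho$ nor the set of closed intervals. So for the rest of the section we may, and do, \emph{assume that the walk is real valued}.

The next lemma says that, with probability bounded below, a short piece of the walk moves much further in one direction than the whole walk typically moves in the other.

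\begin{lemma}\label{escape}
For each $\ep\in(0,1/8]$ there are $n_0(\ep)\geq2/\ep$ and $\delta(\ep)>0$ with the following property. Let $n\ge n_0(\ep)$ and $n\rho\ge1$, and let $g\in[\ep n,n]$ be an integer. Then, after replacing $S$ by $-S$ if necessary, there is $r>0$ such that
\[
\rP\Big(\min_{k\le n}S_k\ge-r\Big)\ge1-\ep,\qquad\rP(S_g>3r)\ge\delta(\ep).
\]
\end{lemma}

\begin{proof}
Fix an integer $M>(208/\ep^2)^2$ and set $n_0(\ep)=M/\ep$. Let $\ell=\lfloor g/M\rfloor\ge1$ and $K=\lceil n/\ell\rceil$. Since $\ell\ge\ep n/(2M)$, we have $K\le3M/\ep$. Define the iid variables
\[
R_j=\max_{k\le\ell}|S_{(j-1)\ell+k}-S_{(j-1)\ell}|,\qquad1\le j\le K.
\]
Let $\theta\geq0$ be the least number with $\rP(R_1>\theta)\le\ep/(2K)$. We have
\[
K\,\rP(R_1>0)\ge1-(1-\rho)^n\ge1-\mathrm e^{-1}>\ep/2 .
\]
So $\theta>0$, and by minimality $\rP(R_1\ge\theta)\ge\ep/(2K)$.

The variables $\xi_j=(S_{j\ell}-S_{(j-1)\ell})\mathbf 1_{R_j\le\theta}$ are iid with variance at most $\theta^2$. Let $\mu$ be their mean. By a union bound and Kolmogorov's inequality, with probability at least $1-\ep$ we have
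\[
R_j\le\theta\quad\text{and}\quad|\xi_1+\dots+\xi_j-j\mu|\le\theta\sqrt{2K/\ep}\qquad\text{for all }j\le K .
\]
On this event
\begin{equation}\label{tube}
\big|S_k-\lfloor k/\ell\rfloor\mu\big|\le w:=4\theta\sqrt M/\ep\qquad\text{for all }k\le n .
\end{equation}

Suppose first that $M|\mu|>4w$. Choose the sign so that $\mu>0$, and take $r=w$. Then \eqref{tube} gives $\min_{k\le n}S_k\ge-r$ and $S_g\ge M\mu-w>3r$.

Suppose next that $M|\mu|\le4w$, and take $r=13w/\ep$. Then \eqref{tube} gives $\max_{k\le n}|S_k|\le K|\mu|+w\le r$, and the choice of $M$ gives $M\theta>4r$. Choose the sign so that
\[
\rP\Big(\max_{k\le\ell}S_k\ge\theta\Big)\ge\frac{\ep}{4K}\ge\frac{\ep^2}{12M}.
\]
By the strong Markov property, the walk enters $[M\theta,\infty)$ by time $M\ell\le g$ with probability at least $(\ep^2/12M)^M$. With conditional probability at least $1-\ep$, it then stays within $r$ of its entrance point for $n$ more steps. In that case $S_g\ge M\theta-r>3r$.

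In both cases we may take $\delta(\ep)=(1-\ep)(\ep^2/12M)^M$.
\end{proof}

\subsection{Comparing different times}
Formula \eqref{inclexcl} involves the walk on shorter time intervals, so we need to control these by $\sigma_n$. We do so on average, and modulo sums of functions of single steps.

Recall Hoeffding's decomposition \cite{Hoe48,ES81}. Every square integrable function $F$ of $X_1,\dots,X_n$ is an orthogonal sum $F=\sum_{E\subseteq\{1,\dots,n\}}F_E$, where
\[
F_E=\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\,\rE[F\mid X_e,\ e\in E'] .
\]
Put $\Pi F=\sum_{|E|\ge2}F_E$ and $\nu_k=\|\Pi J_k\|_2$. Then $\|\Pi J[u,u+k]\|_2=\nu_k$ for every $u$ with $u+k\le n$.

\begin{lemma}\label{chaos}
$\sum_{k=0}^{n-1}\nu_k^2\le4n\sigma_n^2$.
\end{lemma}

\begin{proof}
The indicator $\mathbf 1_{S_i=S_j}$ is a symmetric function of $X_{i+1},\dots,X_j$. So its $E$-component vanishes unless $E\subseteq\{i+1,\dots,j\}$. In that case it equals $\chi_{j-i,|E|}(X_E)$, where $X_E=(X_e)_{e\in E}$ and the symmetric function $\chi_{j-i,|E|}$ depends only on its two subscripts.

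Fix $1\le y\le n$, and let $E\subseteq\{y+1,\dots,n\}$ with $|E|\ge2$. Then
\[
(J[y,n])_E=(J_n)_E-\sum_{0\le i<y}\ \sum_{\max E\le j\le n}\chi_{j-i,|E|}(X_E).
\]
Let $\widetilde E$ be obtained from $E$ by replacing its least element by $y$. Then $\min\widetilde E=y$ and, because $|E|\ge2$, $\max\widetilde E=\max E$. So the double sum has the same law as $(J_n)_{\widetilde E}$. The map $E\mapsto\widetilde E$ is at most $n$ to one, and hence
\[
\nu_{n-y}^2\le2\sigma_n^2+2n\sum_{\widetilde E:\ \min\widetilde E=y}\|(J_n)_{\widetilde E}\|_2^2 .
\]
Summing over $y$ gives the result.
\end{proof}

\begin{proposition}\label{Hbound}
Let $\ep\in(0,1/8]$, $n\ge n_0(\ep)$ and $n\rho\ge1$. Then
\[
H_n\le C\ep^{1/4}s_n+\frac{40\,\sigma_n}{\delta(\ep)\sqrt\ep}.
\]
\end{proposition}

\begin{proof}
Let $z=\lfloor n/2\rfloor$. For an integer $g\in[\ep n,2\ep n]$, put $u=z-g$, $v=z+g$ and $I=I(u,v)$.

\emph{Choice of $g$.} By \eqref{inclexcl},
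\[
\|\Pi I\|_2\le\sigma_n+\nu_{z+g-1}+\nu_{n-z+g-1}+\nu_{2g-2}.
\]
Each subscript is an injective function of $g$ with values in $\{0,\dots,n-1\}$, and there are at least $\ep n/2$ choices of $g$. By Lemma~\ref{chaos}, for some $g$ the squares of the last three terms add up to at most $24\sigma_n^2/\ep$. Fix this $g$. Then
\begin{equation}\label{PiI}
\|\Pi I\|_2\le10\sigma_n/\sqrt\ep .
\end{equation}

\emph{The mean of $I$ is close to $H_n$.} Recall that $H_n=\rE I(z,z+1)$. An interval counted by $I(z,z+1)$ but not by $I$ has $u<i\le z<j$ or $i\le z<j<v$. Its length $m$ is at most $3n/4$, and there are at most $2\min\{m,g\}$ such intervals of length $m$. Splitting at $m=\sqrt\ep\,n$ and using \eqref{short}, we get
\begin{equation}\label{HI}
H_n-\rE I\le2\sum_{m\le\sqrt\ep n}mp_m+4\sqrt\ep\sum_{m\le3n/4}mp_m\le C\ep^{1/4}s_n .
\end{equation}

\emph{Resampling two blocks.} Take the sign and the level $r$ from Lemma~\ref{escape}. The objects
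\[
(S_u-S_i)_{0\le i\le u},\qquad Y_1=S_z-S_u,\qquad Y_2=S_v-S_z,\qquad(S_j-S_v)_{v\le j\le n}
\]
are independent. The first, read backwards, and the last are distributed as initial pieces of the walk. Moreover $I=F(Y_1,Y_2)$, where
\[
F(y_1,y_2)=\sum_{i=0}^u\sum_{j=v}^n\mathbf 1\big\{(S_u-S_i)+y_1+y_2+(S_j-S_v)=0\big\}.
\]
Take independent copies of the blocks $(X_{u+1},\dots,X_z)$ and $(X_{z+1},\dots,X_v)$, and call their sums $Y_1'$ and $Y_2'$. Set
\[
D=F(Y_1,Y_2)-F(Y_1',Y_2)-F(Y_1,Y_2')+F(Y_1',Y_2').
\]
This mixed difference annihilates constants and functions of a single step. So $D$ is also the mixed difference of $\Pi I$, and $\|D\|_2\le4\|\Pi I\|_2$.

Let $\Omega$ be the event that $Y_1$, $Y_2$, all $S_u-S_i$ with $i\le u$, and all $S_j-S_v$ with $v\le j\le n$ are at least $-r$. Let $\Omega'=\{Y_1'>3r,\ Y_2'>3r\}$. By Lemma~\ref{escape},
\[
\rP(\Omega^c)\le4\ep,\qquad\rP(\Omega')\ge\delta(\ep)^2 .
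\]
On $\Omega\cap\Omega'$ we have $F(Y_1',Y_2)=F(Y_1,Y_2')=0$, and so $D\ge I$. Since $\Omega'$ is independent of the original walk,
\[
\rP(\Omega')\,\rE[I\mathbf 1_\Omega]\le\rE\big[|D|\mathbf 1_{\Omega'}\big]\le4\|\Pi I\|_2\,\rP(\Omega')^{1/2}.
\]
By \eqref{PiI} this gives $\rE[I\mathbf 1_\Omega]\le40\sigma_n/(\delta(\ep)\sqrt\ep)$. By \eqref{Ibounds}, $\rE[I\mathbf 1_{\Omega^c}]\le10\sqrt\ep\,s_n$. Adding these two bounds to \eqref{HI} proves the proposition.
\end{proof}

\subsection{Proof of \eqref{twosided}}
By Proposition~\ref{Bbound} there is an absolute $\eta>0$ such that $H_n\le\eta s_n$ implies $B_n\le A_n/2$. Fix an absolute $\ep\in(0,1/8]$ so small that the first term in Proposition~\ref{Hbound} is at most $\eta s_n/2$, and let $n_0=n_0(\ep)$.

\emph{Lower bound for $n\ge n_0$ and $n\rho\ge1$.} If $H_n\le\eta s_n$, then $\sigma_n^2\ge A_n/2$. Otherwise Proposition~\ref{Hbound} gives $\sigma_n\ge\eta\,\delta(\ep)\sqrt\ep\,s_n/80$. In both cases $\sigma_n^2\ge A_n/C$.

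\emph{Lower bound in the remaining cases.} Here $n\rho\le n_0$. Suppose first that $\rho\le1/2$, so that $(1-\rho)^n\ge4^{-n\rho}\ge4^{-n_0}$. If all steps vanish, then $J_n=\binom N2$. If only $X_k$ is nonzero, then $J_n=\binom N2-k(N-k)$. Comparing two independent copies of $J_n$ gives
\[
\sigma_n^2\ge\rho\,16^{-n_0}\sum_{k=1}^nk^2(N-k)^2\ge\rho n^5/C .
\]
Since $t_k\le Ck^2$, we have $A_n\le Cn^4$, and hence $\sigma_n^2\ge n\rho A_n/C$.

Suppose next that $\rho>1/2$, so that $n<n_0$. One of $\rP(X>0)$ and $\rP(X<0)$ exceeds $1/4$, whence $\rP(J_n=0)\ge4^{-n_0}$. We have $\tau(a,b,c)\le p_{a+b}$, and $p_m\le\rP(J_n\ge1)$ for $1\le m\le n$. So $A_n\le C\,\rP(J_n\ge1)$, and
\[
\sigma_n^2\ge\rP(J_n=0)\,\rP(J_n\ge1)\ge A_n/C .
\]

\emph{Upper bound.} If $n\rho\ge1/2$, it follows from $\sigma_n^2\le A_n$. If $n\rho<1/2$, then $p_m\ge1-n\rho\geq1/2$ for all $m\le n$, so $A_n\ge H_n^2\ge n^4/C$. Also $J_n=\binom N2$ outside an event of probability at most $n\rho$. Hence
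\[
\sigma_n^2\le n\rho\binom N2^2\le Cn\rho A_n .
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Proofs of Theorems~\ref{slow} and \ref{stable}}
From now on constants may depend on the law of $X$. For Karamata's theorem and Potter's bounds we refer to \cite[Section~1.5]{BGT}.

\subsection{Proof of Theorem~\ref{slow}}
By \eqref{identity}, $B_n=o(A_n)$ if and only if $H_n^2=o(A_n)$. This is (i).

Suppose that $T_n$ is slowly varying. Then $A_n=\sum_{j\le n}T_j\sim nT_n$. Fix $\ep\in(0,1/6)$, let $\ell=\lfloor\ep n\rfloor$, and put
\[
F(x)=\sum_{a=\ell+1}^np_a(x),\qquad F_0(x)=\sum_{b=1}^np_b(-x).
\]
Counting the representations $m=a+b$ gives
\[
\sum_xF(x)F_0(x)=\sum_{a=\ell+1}^n\sum_{b=1}^np_{a+b}\ge\frac12\sum_{m=2\ell+2}^nmp_m .
\]
On the other hand $\sum_xF_0(x)=n$, so by the Cauchy--Schwarz inequality
\[
\Big(\sum_xF(x)F_0(x)\Big)^2\le n\sum_xF(x)^2F_0(x)\le n(T_{3n}-T_\ell)=o(A_n).
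\]
With \eqref{short}, applied at $x=3\ep n$, we obtain $H_n\le(\sqrt{6\ep}+o(1))s_n$. As $\ep$ is arbitrary, (ii) follows from (i).

Finally, the right side of (iii) equals $4\sum_kt_k$. If this sum is finite, then $T_n$ is slowly varying and (ii) applies. If it is infinite, then $A_n/n\to\infty$ and \eqref{twosided} applies.\qed

\subsection{Proof of Theorem~\ref{stable}}
The sequence $\lambda_n$ is regularly varying with index $1/\alpha$, and $\varphi_t(x)=t^{-\beta}\varphi_1(t^{-1/\alpha}x)$. Let $x_0$ be a point of the support of $X$, and let $\Lambda$ be the group generated by the support of $X-x_0$. Since $U_1$ is genuinely $d$-dimensional, $\Lambda$ has finite index $L$. The class of $x_0$ generates $\Z^d/\Lambda$, and $S_k\in kx_0+\Lambda$.

We use the local limit theorem of Gnedenko~\cite[\S50]{GK} and Rva\v ceva~\cite{Rva62} for lattice variables attracted to a stable law. Applied to $X-x_0$ on the lattice $\Lambda$, it states that
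\begin{equation}\label{llt}
\sup_{x\in kx_0+\Lambda}\big|\lambda_k^d\,p_k(x)-L\varphi_1(x/\lambda_k)\big|\to0 .
\end{equation}
In particular $Q_k\le C\lambda_k^{-d}$. Part (iii) now follows from the first assertion of Corollary~\ref{sym}, whose proof does not use the present theorem.

Let $\beta\le3/2$. We claim that $\kappa_1<\infty$ and
\begin{equation}\label{tk}
k^{-2}\lambda_k^{2d}\,t_k\to2\kappa_1 .
\end{equation}
By Potter's bounds,
\begin{equation}\label{potter}
Q_l\le C\lambda_k^{-d}\big(k/(l+1)\big)^{7/4}\qquad(0\le l\le k).
\end{equation}
In the sum defining $\tau$ we may bound any two of the three factors by their maxima. So
\begin{equation}\label{tauQ}
\tau(a,b,c)\le Q_lQ_{l'},
\end{equation}
where $l\le l'$ are the two largest of $a,b,c$. Hence, for $\ep\in(0,1]$ and $k\ge1/\ep$, the triples $a,b,c\geq0$ with $a+b+c=k$ and $\min\{a,b,c\}\le\ep k$ contribute at most
\begin{equation}\label{edge}
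6Q_{\lceil k/3\rceil}\sum_{l=0}^k\big(\min\{l,\ep k\}+1\big)Q_l\le C\ep^{1/4}k^2\lambda_k^{-2d}.
\end{equation}
This covers in particular the first two terms of $t_k$.

For the other triples write $\tau(a,b,c)=\rE[p_a(-S_b)p_c(-S_b)]$. This vanishes unless $L$ divides both $a+b$ and $b+c$, that is, unless $a\equiv c\equiv k\pmod L$. Suppose that $(a,b,c)/k\to(u,v,w)\in(0,1)^3$ along triples satisfying this condition. By \eqref{llt} and the convergence in law of $S_b/\lambda_k$ to $U_v$,
\[
\lambda_k^{2d}\,\tau(a,b,c)\to L^2\,\rE[\varphi_u(-U_v)\varphi_w(-U_v)]=L^2\tau_\infty(u,v,w).
\]
Since this holds along every such sequence, the convergence is locally uniform. The admissible pairs $(a,c)$ have density $L^{-2}$. So these triples form a Riemann sum for the part of the integral $\kappa_1$ on which all three arguments exceed $\ep$. By \eqref{edge} with $\ep=1$, these partial integrals are bounded, so $\kappa_1<\infty$. Letting $\ep\to0$ gives \eqref{tk}.

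If $\varphi_1(0)>0$, then $\tau_\infty>0$ by continuity, and so $\kappa_1>0$. Under the assumptions of (ii), \eqref{tk} therefore gives $T_n\sim2\kappa_1\sum_{k\le n}k^2\lambda_k^{-2d}$. The summand is regularly varying with index $-1$, so the sum is slowly varying. Theorem~\ref{slow}(ii) now proves (ii).

For $\beta<3/2$, \eqref{tk} and two applications of Karamata's theorem give
\[
n^{-4}\lambda_n^{2d}A_n\to\frac{2\kappa_1}{(3-2\beta)(4-2\beta)} .
\]
We have $p_m=0$ unless $L$ divides $m$, and $\lambda_m^dp_m\to L\varphi_1(0)$ along the multiples of $L$. Thus $n^{-4}\lambda_n^{2d}B_n$ is a Riemann sum for $\kappa_2$. By \eqref{potter} its integrand is dominated by $C(uv)^{-3/4}$, so it converges to $\kappa_2$. The limit in (i) now follows from \eqref{identity}. By \eqref{twosided} it is at least a positive multiple of $\kappa_1$, and so it is positive if $\varphi_1(0)>0$.\qed

\section{Proofs of the corollaries}
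\subsection{Proof of Corollary~\ref{sym}}
We use the dual Hardy inequality \cite[Theorem~331]{HLP}, which states that $\sum_{j\ge1}(\sum_{k\ge j}x_k)^2\le4\sum_{k\geq1}k^2x_k^2$ for $x_k\ge0$. Together with \eqref{tauQ} it gives
\[
\Gamma_n\le6\sum_{0\le l\le l'\le n}(l+1)Q_lQ_{l'}\le6\sum_{j=0}^n\Big(\sum_{k=j}^nQ_k\Big)^2\le24\sum_{k=0}^n(k+1)^2Q_k^2 .
\]
Since $\var(V_n)\le8n\Gamma_n$ by \eqref{identity} and \eqref{green}, the first assertion follows.

Let $X$ be symmetric. The sequence $Q_k$ is non-increasing, and $Q_{2k}=p_{2k}>0$ by the Cauchy--Schwarz inequality. This gives the upper bound.

For the lower bound, put $F(x)=\sum_{a=k}^{2k-1}p_a(x)$. At least half of the pairs $a,b\in[k,2k)$ have an even sum, so $\sum_xF(x)^2\ge k^2p_{4k}/2$. Also $\sum_xF(x)=k$. Hence
\[
\sum_{a,b,c\in[k,2k)}\tau(a,b,c)=\sum_xF(x)^3\ge\frac1k\Big(\sum_xF(x)^2\Big)^2\ge\frac{k^3p_{4k}^2}{4}.
\]
Sum this over the powers of two $k\le n/12$. The corresponding sets of triples are disjoint, and $a+b+c\le n/2$ on each of them. For $n\ge12$, the monotonicity of $p_{2i}$ then gives
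\[
A_n\ge\frac n4\sum_{k=2^j\le n/12}k^3p_{4k}^2\ge\frac nC\sum_{i=2}^ni^2p_{2i}^2 .
\]
The term $i=1$ can be absorbed in the constant, and \eqref{twosided} finishes the proof.\qed

\subsection{Proof of Corollary~\ref{lln}}
Write $G_n=G_n(0)$. Decomposing at the first visit to $x$ shows that $G_n(x)\le G_n$, and hence $G_{2n+1}\le2G_n$. Since $\rE V_n=N+2\sum_{m=1}^n(N-m)p_m$, it follows that $\rE V_n\asymp nG_n$.

Suppose that $G_n$ is slowly varying. For every $\ep\in(0,1)$,
\[
\Gamma_n\le G_n\sum_{m=0}^{2n}(m+1)p_m\le G_n\Big[(\ep n+1)G_n+(2n+1)\big(G_{2n}-G_{\lfloor\ep n\rfloor}\big)\Big].
\]
So $\Gamma_n=o(nG_n^2)$, and $\var(V_n)\le8n\Gamma_n=o((\rE V_n)^2)$.

Conversely, for $n\ge1/\rho$, \eqref{twosided} and \eqref{basic} give
\[
C\var(V_{4n})\ge H_{4n}^2\ge n^2(G_{2n}-G_n)^2,
\]
while $\rE V_{4n}\le CnG_n$. So convergence in $L^2$ forces $G_{2n}/G_n\to1$. As $G_n$ is monotone, it is then slowly varying.\qed

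\end{document}
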